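\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\Tg}{\mathcal T_g}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\FF}{\mathbb F}
\newcommand{\ko}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\po}{\pi_1^{orb}}
\newcommand{\map}{\mathcal{M}ap}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\R}{\mathsf R}
\newcommand{\G}{\mathsf G}
\newcommand{\B}{\mathsf B}
\newcommand{\ca}{\mathsf a}
\newcommand{\cb}{\mathsf b}
\newcommand{\cc}{\mathsf c}

\begin{document}

\title{Fundamental Groups of Trigonal Loci\\ and of their Maroni Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
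\maketitle

\begin{abstract}
Let $\Tg$ be the stack of smooth complex trigonal curves of genus $g$, and $\Tg^M$ the stratum of Maroni invariant $M$. For $g\ge5$ and $3M\le g-2$ we show that $\po(\Tg^M)$ is a central extension of $\po(\Tg)$ by exactly $\ZZ/(M)$. This fails for every other stratum of genus $g\geq4$. We also present $\po(\Tg)$ as the quotient of the Artin group of a tree by three relations, and deduce a presentation for each stratum in the above range.
\end{abstract}

\section{Introduction}

A smooth trigonal curve of genus $g$ lies on a Hirzebruch surface $\FF_M$. The Maroni invariant $M$ divides the stack $\Tg$ into strata $\Tg^M$, where $0\le 3M\le g+2$ and $M\equiv g \pmod 2$. Bolognesi and L\"onne \cite{BL} proved that $\po(\Tg)$ maps onto the mapping class group $\map_g$, and they compared it with the groups of the strata. Their comparison theorem says that for $M<g/3-1$ the map
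\[
i_*:\po(\Tg^M)\longrightarrow\po(\Tg)
\]
is onto, with kernel some quotient of $\ZZ/(M)$. Our first theorem identifies the kernel and gives the exact range. By parity, its four cases cover all strata.

\begin{main}\label{A}
Let $g\ge4$.
\begin{enumerate}
\item If $g\ge5$ and $3M\le g-2$, there is a central extension
\[
1\to\ZZ/(M)\to\po(\Tg^M)\xrightarrow{\,i_*\,}\po(\Tg)\to1 .
\]
In particular the kernel is infinite cyclic for $M=0$.
\item If $3M=g$, then $i_*$ is onto and its kernel maps onto a free group of rank two.
\item If $3M=g+2$, then $i_*$ is not onto.
\item If $(g,M)=(4,0)$, then $i_*$ is onto and its kernel maps onto $\ZZ^{136}$.
\end{enumerate}
\end{main}

Part 3 is already contained in \cite{BL}. Part 4 shows that genus four must be excluded from the comparison theorem of \cite{BL}, as it is from one of the propositions used to prove it.

\medskip

A presentation was given in \cite{BL} for the stratum with $3M=g+2$. We obtain one for $\Tg$ itself. Let $\mathrm{Art}_g$ be the Artin group of the tree
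\[
\xymatrix@R=12pt@C=16pt{
&u\ar@{-}[d]&&v\ar@{-}[d]\\
t_1\ar@{-}[r]&t_2\ar@{-}[r]&t_3\ar@{-}[r]&t_4\ar@{-}[r]&t_5\ar@{-}[r]&\cdots\ar@{-}[r]&t_{2g+1}.}
\]
Thus adjacent generators satisfy the braid relation and all other pairs commute. Consider the Dynkin subdiagrams
\[
E_6=\{v,t_2,\dots,t_6\},\quad E_7=\{v,t_1,\dots,t_6\},\quad D_j=\{v,t_3,\dots,t_{j+1}\}.
\]
Write $\Delta$ for the Garside element, and put
\[
\zeta=\Delta(E_6)^2\Delta(E_7)^{-1},\quad
\rho_1=\Delta(D_{2g})\,t_1^{2-g}u^{-2},\quad
\rho_2=\Delta(D_{2g-1})^2\,t_1^{5-2g}u^{-3}.
\]

\begin{main}\label{B}
For $g\ge3$, the group $\po(\Tg)$ is the quotient of $\mathrm{Art}_g$ by the relations $\zeta=\rho_1=\rho_2=1$.
\end{main}

The element $\zeta$ is also the generator of the kernel in Theorem \ref{A}.

\begin{main}\label{C}
Let $g\ge5$, $3M\le g-2$ and $m=(g+2-M)/2$. Then $\po(\Tg^M)$ is the quotient of $\mathrm{Art}_g$ by the relations
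\[
\zeta\text{ is central},\quad \zeta^M=1,\quad
\rho_1=\zeta^{(m-1)(m-2)},\quad \rho_2=\zeta^{(m-2)(2m-3)} .
\]
\end{main}

As a check, Theorem \ref{B} gives $H_1(\Tg)=\ZZ/\gcd(9,g-3)$, which is the torsion of the Picard group computed in \cite{BV}. We do not obtain presentations in cases 2 and 4 of Theorem \ref{A}, and we do not decide whether $i_*$ is injective in case 3.

\medskip

Generators for the liftable braids of a triple cover were found by Birman and Wajnryb \cite{BW}. The relation $\zeta=1$ occurs in Matsumoto's presentation of the mapping class group \cite{Ma}, and relations of type $D$ occur there and in \cite{LP}. The link between $E_7$ and quartics with a flex goes back to Looijenga; see \cite{Lo,LM}. More recently L\"onne \cite{L} treated strata of differentials over the locus $3M=g+2$, and Salter \cite{S} treated hyperelliptic linear systems, detecting central loops by characteristic classes much as we do in Section \ref{central}. The use of generic plane sections in Section \ref{disc} is taken from \cite{BL}. The arc complex methods of Section \ref{braids} are those of \cite{HW,HV}, and our complex of blue arcs is an analogue of the disordered arc complex of \cite{HVW}.

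\subsection{The orbifold fundamental group}

For a connected group $\Gamma$ acting on a connected manifold $X$, the homotopy groups of $[X/\Gamma]$ are those of the Borel construction. There is an exact sequence
\begin{equation}\label{orb}
\pi_2([X/\Gamma])\to\pi_1(\Gamma)\to\pi_1(X)\to\po([X/\Gamma])\to1,
\end{equation}
and the image of $\pi_1(\Gamma)$ is central.

\subsection{The stack of smooth trigonal curves}

We recall the description in \cite{BV}; see also \cite[\S1.2]{BL}. Put $d=g+2$. A triple cover of $\PP^1$ is given by a rank two bundle $E$ of degree $d$ and a section of $\mathrm{Sym}^3E\otimes\det E^*$. Let $\Omega$ be the space of maps $\ko(-1)^d\to\ko^{d+2}$ with cokernel
\[
E\cong\ko(m)\oplus\ko(m'),\qquad d/3\le m\le m',\qquad m+m'=d .
\]
The sections form a vector bundle $X\to\Omega$ with an action of the group $\Gamma=(GL_{d+2}\times GL_d\times GL_2)/\CC^*$. The singular curves form an irreducible hypersurface $\cD\subset X$. If $X'$ is its complement, then $\Tg=[X'/\Gamma]$.

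For $g\ge4$ the complement of $\Omega$ in the space of all matrices has codimension at least two, so $\Omega$ and $X$ are $2$-connected. The orbits $\Omega^M$ are indexed by $M=m'-m$. They have codimension $M-1$ for $M>0$, and connected stabilizers $\Gamma_M$. Let $F$ be a fibre of $X$ over $\Omega^M$ and $F'=F\cap X'$. Then
\[
\Tg^M=[F'/\Gamma_M],\qquad F=H^0(\FF_M,3\sigma_0+kf),\qquad 2k=g+2-3M .
\]
Here $f$ is a fibre of $\FF_M$, and $\sigma_0,\sigma_\infty$ are disjoint sections of squares $M$ and $-M$.

\section{The central subgroup}\label{central}

Let $g\ge4$ and $A=\pi_1(\Gamma)=\pi_2([X/\Gamma])$. An element of $A$ determines a $\PP^1$-bundle $P\to S^2$ and a rank two bundle $E$ on $P$. Let $\kappa$ be the relative canonical class of $P$. We define $w\in\ZZ/2$ as the parity of the square of a section, and we set $\nu=-c_1(E)\cdot\kappa$ and $c=c_2(E)$.

\begin{lemma}\label{coord}
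The map $(w,\nu,c)$ identifies $A$ with the group of triples with $\nu\equiv gw\pmod 2$. The linking number with $\cD$ of the corresponding loop in $X'$ is
\[
\delta=(4g+6)\nu-9c .
\]
\end{lemma}

\begin{proof}
We have $A=\ZZ^3/\langle(0,d,2)\rangle$. A triple $(\alpha,\beta,\gamma)$ gives the degrees of three bundles $V,V',V''$ on $S^2$, with $P=\PP(V'')$ and $E=V-V'(-1)$ in $K$-theory. If $s=c_1(\ko_P(1))$, then $s^2=\gamma$, $\kappa=-2s+\gamma f$ and $c_1=ds+(\alpha-\beta)f$. Hence
\[
w\equiv\gamma,\qquad \nu=d\gamma+2(\alpha-\beta),\qquad c_1^2=d\nu,\qquad c=d(\nu+\gamma)/2-\beta .
\]
This proves the first claim. The number $\delta$ is the top Chern class of the bundle of relative $1$-jets of the line bundle $3h-c_1$ on $\PP(E)$, where $h^2=c_1h-c_2$. It equals $(3h-c_1)\,h\,(3h-c_1+\kappa)=4c_1^2+2c_1\kappa-9c_2$.
\end{proof}

\begin{prop}\label{inj}
The map $A\to\pi_1(X')$ is injective.
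\end{prop}

\begin{proof}
By (\ref{orb}) we must show that a family $\phi:\mathcal C\to P$ of smooth triple covers over $S^2$ has $w=\nu=c=0$. The identity component of the diffeomorphism group of a surface $\Sigma$ of genus $g$ is contractible \cite{EE}. So $\mathcal C\cong\Sigma\times S^2$, and the relative canonical class $\kappa_{\mathcal C}$ is pulled back from $\Sigma$.

Let $s$ be the class of a section of $P$. The intersection form of $\mathcal C$ is even and $(\phi^*s)^2=3s^2$. Therefore $w=0$, and we may assume $s^2=0$, so that $\kappa=-2s$. The class $\phi^*s$ has square zero and fibre degree three, so it too is pulled back from $\Sigma$. The branch class is $2c_1=\phi_*(\kappa_{\mathcal C}-\phi^*\kappa)$. Thus
\[
\nu=2c_1\cdot s=(\kappa_{\mathcal C}+2\phi^*s)\cdot\phi^*s=0 .
\]
Finally $\delta=0$ gives $c=0$.
\end{proof}

\begin{lemma}\label{AM}
The image $A_M$ of $\pi_1(\Gamma_M)$ in $A$ consists of the triples
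\[
\bigl(w,\ \nu_1+\nu_2,\ (m'\nu_1+m\nu_2)/2\bigr),\qquad \nu_1\equiv mw,\quad \nu_2\equiv m'w\pmod2 .
\]
The quotient $A/A_M$ is isomorphic to $\ZZ/(M)$, with generator $(0,0,-1)$.
\end{lemma}

\begin{proof}
Every loop in $\Gamma_M$ is homotopic to one that preserves the splitting of $E$. So $A_M$ consists of the classes of sums $L_1\oplus L_2$ of line bundles of fibre degrees $m,m'$. With $\nu_i=-L_i\cdot\kappa$ one has $c=L_1\cdot L_2=(m'\nu_1+m\nu_2)/2$. All admissible pairs $(w,\nu)$ occur. If $w=\nu=0$, then $\nu_1=-\nu_2$ is any even number and $c=M\nu_1/2$.
\end{proof}

\section{Discriminants on Hirzebruch surfaces}\label{disc}

In this section we prove Theorem \ref{A}. The main step is the following.

\begin{prop}\label{fibre}
Let $g\ge5$. The map $\pi_1(F')\to\pi_1(X')$ is bijective if $k\ge2$, and surjective if $k=1$.
\end{prop}

\subsection{Generic plane sections}

\begin{lemma}\label{plane}
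Let $k\ge2$. Outside a subset of codimension three in $F$, each singular curve has exactly one node, two nodes or one cusp, and $F$ induces a versal deformation of its singularities.
\end{lemma}

\begin{proof}
The class $3\sigma_0+kf$ is the sum of two copies of the very ample class $\sigma_0+f$ and a base point free class. Hence every subscheme of length at most three imposes independent conditions on $F$. This gives the versality.

The tangent space to an equisingular stratum of reduced curves consists of sections lying in the equisingularity ideal \cite[II.2]{GLS}. That ideal has total colength at least three, except in the three listed cases. Tangent vectors to a stratum of non-reduced curves vanish along the multiple component. In both cases we obtain codimension at least three.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fibre}]
We first compare $F$ with a nearby fibre $F_1$ over the open orbit, using a local trivialization of $X$.

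Let $k\ge2$, and take a generic $\CC^3\subset F$. By Lemma \ref{plane} it cuts $\cD$ in the cone over a plane curve with nodes and cusps. By versality this curve varies equisingularly when the fibre and the subspace are moved slightly. The complements therefore form a topologically trivial family. By Zariski's theorem on plane sections we get an isomorphism $\pi_1(F')\cong\pi_1(F'_1)$, compatible with the maps to $\pi_1(X')$.

Let $k\ge1$. The system is then very ample, so a generic $\CC^2\subset F$ is a Lefschetz pencil. The complements $\CC^2\setminus\cD$ again form a trivial family, and their fundamental group maps onto that of $F'$ and of $F_1'$. So these two groups have the same image in $\pi_1(X')$.

It remains to treat $F_1$. Over the open orbit, $X'$ is a fibre bundle. If $g$ is odd, the complement of that orbit has codimension two, so the orbit is $2$-connected and we are done.

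Let $g$ be even. An element of $\pi_1(\Gamma_0)$ is determined by $(w,\nu)$, so $\pi_1(\Gamma_0)\to A$ is injective. Hence $\pi_2(\Omega^0)=0$ and $\pi_1(\Omega^0)=A/A_0=\ZZ$. The latter is generated by a meridian of the divisor $\Omega^2$. Thus
\[
\pi_1(X'|_{\Omega^0})=\pi_1(F_1')\rtimes\langle\mu\rangle,
\]
where $\mu$ is a meridian of $X'|_{\Omega^2}$, and $\pi_1(X')$ is obtained by killing $\mu$. Since $g\ge6$, the fibres over $\Omega^2$ have $k\ge1$. The trivial family of complements $\CC^2\setminus\cD$ over a disc transverse to $\Omega^2$ shows that $\mu$ centralizes $\pi_1(F'_1)$. So $\pi_1(X')=\pi_1(F_1')$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

\emph{Part 1.} Here $k\geq2$. By (\ref{orb}) and Propositions \ref{inj} and \ref{fibre}, the map $i_*$ is the projection $\pi_1(X')/A_M\to\pi_1(X')/A$. Its kernel is $A/A_M=\ZZ/(M)$, by Lemma \ref{AM}.

\medskip

\emph{Part 2.} Here $k=1$ and $M\ge2$, and $i_*$ is onto by Proposition \ref{fibre}. Each curve $C$ meets $\sigma_\infty$ in one point $p$. So the monodromy of $\Tg^M$ lifts to the mapping class group of $(C,p)$, and it sends $\ker i_*$ to the point pushing subgroup $\pi_1(C,p)$. A non-abelian subgroup of a surface group maps onto a free group of rank two. It therefore suffices to show that the image of $\ker i_*$ is non-abelian.

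Write a section as $ay^3+by^2z+\cdots$, where $\sigma_\infty=\{z=0\}$, $\deg a=1$ and $\deg b=M+1$. Let $\phi_0$ be generic with $a=0$. Its curve is the union of $\sigma_\infty$ and a smooth connected curve, meeting in $M+1\ge3$ nodes. Deformations of a finite cover of a curve are local around the branch points. So near $\phi_0$ the divisor $\cD\subset X$ has normal crossings, and the local fundamental group of $X'$ is abelian.

Let $S\subset\sigma_\infty$ be the complement of small discs around the nodes, and choose the coordinate $x$ with one node at infinity. For small $\epsilon$, the map $p\mapsto\phi_0+\epsilon(x-p)y^3$ sends $S$ into $F'$. The commutator subgroup of $\pi_1(S)$ dies in $X'$ near $\phi_0$, so it maps into $\ker i_*$. All curves near $\phi_0$ contain a copy of $S$, forming a trivial subfamily, and in our family the marked point is $p\in S$. Hence a commutator $\gamma$ acts by pushing $p$ along $\gamma\subset S\subset C$. The boundary curves of $S$ are non-separating in $C$, so the free group $\pi_1(S)$ of rank $M\geq 2$ injects into $\pi_1(C)$. This proves the claim.

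\medskip

\emph{Part 3.} Here $k=0$, and by adjunction $M-1$ times the trigonal pencil is a theta characteristic. The monodromy of $\Tg^M$ preserves it. The monodromy of $\Tg$ is all of $\map_g$ \cite[Theorem 1]{BL}, which preserves none.

\medskip

\emph{Part 4.} The stratum $\mathcal T_4^0$ is open and dense, so $i_*$ is onto. None of the $136$ even theta constants vanishes on it. Loops in $\ker i_*$ lift to Teichm\"uller space, so the winding numbers of the theta constants define a homomorphism $\ker i_*\to\ZZ^{136}$. Exactly one of them vanishes at a point of $\mathcal T_4^2$. Hence a meridian of this divisor maps to a nonzero multiple of a basis vector. Since $\map_4$ permutes the even characteristics transitively, the image has rank $136$. \qed

\section{Triple covers of the disc}\label{braids}

Name the transpositions of three sheets by colours: $\R=(12)$, $\G=(13)$, $\B=(23)$. Consider a simple triple cover of a disc with $n$ branch points, with sheets numbered over a boundary point $*$. Each arc from $*$ to a branch point has a colour. A \emph{basis} is a system of $n$ such arcs, disjoint away from $*$. It gives a word of colours, whose product is the boundary monodromy $\partial$. The cover is connected exactly when the word is not constant, and we assume this.

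The generators $\sigma_i$ of the braid group $\Br_n$ act by Hurwitz moves $(\ca,\cb)\mapsto(\cb,\cb\ca\cb)$. We use the classical fact that $\Br_n$ is transitive on the non-constant words with given product (see \cite{MP}). We write $z_D$ for the twist about the boundary of a subdisc $D$.

Let $L\subset\Br_n$ be the stabilizer of the word. The half twist along an arc between two branch points lies in $L$ if the two ends have the same colour. We then call it \emph{liftable}, and it lifts to a Dehn twist. Otherwise its cube lies in $L$. Let $N$ be the subgroup generated by these cubes, and $Q=L/N$.

The cubes are the meridians of the divisor of total ramification. So $Q$ is the fundamental group of the manifold $\mathcal H$ of smooth triple covers of $\CC$ with monodromy $\partial$ at infinity, numbered sheets, and $n$ branch points counted with multiplicity.

\begin{lemma}\label{small}
For $n\le5$, lifting identifies $Q$ with the mapping class group of the covering surface relative to its boundary. In particular:
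\begin{enumerate}
\item For $n=3$, $Q\cong\ZZ$ is generated by any liftable half twist $\tau$, and $z^2=\tau^3$.
\item For $n=4$ and $\partial=1$, $Q\cong\ZZ^3$ has as basis the three boundary twists, whose product is $z$. For a word $\ca\ca\cb\cb$, two of them are $\sigma_1$ and $\sigma_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $\mathcal H$ is a curve with a function of degree three. The numbering of the sheets amounts to a nonzero tangent vector at each pole, which normalizes the leading coefficient. Either the genus is zero, or it is one and some pole is multiple. By Riemann--Roch, the functions with given poles and leading terms form a nonempty affine space. Hence $\mathcal H$ is homotopy equivalent to the moduli space of curves with tangent vectors.
\end{proof}

Write $L_n,Q_n$ for the groups of the word $\R\B^{n-1}$, and put $t_i=\sigma_{i+1}$. For $n=5$ the covering surface is a torus with two holes. Let $v\in Q_5$ be the twist about the boundary component of degree one. Then $Q_5$ is generated by $t_1,t_2,t_3$ and the central element $v$. The goal of this section is the following theorem.

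\begin{thm}\label{discthm}
For $n\ge8$, the group $Q_n$ is the quotient of the Artin group on $v,t_1,\dots,t_{n-2}$ by the single relation $\zeta=1$.
\end{thm}

\subsection{Complexes of coloured arcs}

Let $\cA$ be the complex whose simplices are the systems of arcs from $*$ to distinct branch points, disjoint away from $*$. It is $(n-2)$-connected, and so is its variant with several base points on the boundary \cite[Proposition 7.2]{HW}.

Cutting along a simplex gives a disc in which $*$ is split into several \emph{corners}. The simplex is \emph{separating} if the cover of the cut disc is disconnected. For $K\subset\cA$, let $K^\circ$ be the subcomplex of non-separating simplices. Let $\cA_\R$ be spanned by the arcs that are not red, and let $\cY\subset\cA^\circ$ be spanned by the blue arcs. Transitivity on words shows that $\cY\ne\emptyset$ for $n\ge4$.

\begin{lemma}\label{nonred}
The complex $\cA_\R$ is connected for $n\ge3$. It is simply connected if $\partial=\R$ and $n\ge7$.
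\end{lemma}

\begin{proof}
Each basis determines a nonempty simplex of $\cA_\R$. Two bases related by a Hurwitz move share $n-1$ arcs. Suppose all of these are red. Then the move takes place in a block of two arcs whose product is a $3$-cycle. Reroute a neighbouring red arc around this block. The new arc is not red, and it is disjoint from both positions of the moving arc. This proves connectivity.

Now let $\partial=\R$. Every basis then has at least two arcs that are not red, so adjacent bases give intersecting simplices. Thus a loop of bases defines a loop in $\cA_\R$ up to homotopy. Every loop arises in this way, because the bases containing a given arc are connected by moves that keep it.

By Artin's presentation of $\Br_n$, it suffices to contract the loops defined by the squares and hexagons of the braid relations. Along such a loop $n-2$ arcs stay fixed. If one of them is not red, the loop lies in its star. Otherwise the loop is homotopic to a $4$-cycle $\alpha,\beta,\alpha',\beta'$. Here $\beta,\beta'$ are the two positions of an arc on either side of a fixed red arc, and $\alpha,\alpha'$ avoid the block formed by these. For the square this is clear. For the hexagon, $\beta$ is the middle one of the three arcs, and $\alpha,\alpha'$ are the extreme positions of the other moving arc.

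Cut out the block, and let $(\cb,\R)$ be its word. The remaining disc has two corners. Seen from the left one, it has boundary monodromy $\cb$, and a fixed red arc outside the block gives a colour $\R$ or $\cb\R\cb$. As $n-2$ is odd, its cover is therefore connected. By the first claim, the non-red arcs from either corner form a connected complex. These two complexes are joined by an edge: take a non-separating blue arc from one corner, and then a non-red arc from the other. Hence $\alpha$ and $\alpha'$ are connected in $\lk\beta\cap\lk\beta'$, and the $4$-cycle contracts.
\end{proof}

\begin{lemma}\label{retract}
Let $K$ be $\cA$ or $\cA_\R$. If $n\ge5$, then $K^\circ$ is connected. If $n\ge7$ and $K$ is simply connected, so is $K^\circ$.
\end{lemma}

\begin{proof}
We retract the $1$-skeleton, respectively the $2$-skeleton, of $K$ onto that of $K^\circ$. Over the cut disc of a separating simplex, one sheet splits off. The arcs whose ramification involves this sheet form the unique minimal separating face $\sigma$, say of dimension $p$.

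From each corner of $\sigma$ the cut disc is seen in a single colour, and adjacent corners see different colours. So the link of $\sigma$ in $K$ is the full arc complex on $n-p-1$ points, based at a nonempty set of corners. Hence $\partial\sigma*\lk\sigma$ is $(n-3)$-connected. Its simplices of dimension at most one, respectively two, are non-separating, since the bound on $n$ leaves a branch point in the cut disc. We can therefore retract the skeleton of $\sigma*\lk\sigma$ onto that of $\partial\sigma*\lk\sigma$, independently for each $\sigma$.
\end{proof}

\begin{prop}\label{blue}
The complex $\cY$ is connected if $n\ge7$, or if $n=6$ and $\partial\ne1$. It is simply connected if $n\ge9$ and $\partial\notin\{1,\B\}$.
\end{prop}

\begin{proof}
Let $Y$ be a full subcomplex of a complex $K$. Call a simplex $\sigma$ \emph{bad} if it has no vertex in $Y$, and put $Y_\sigma=Y\cap\lk\sigma$. Pushing edges and triangles into these links gives the following standard facts (cf.\ \cite[\S2]{HV}).
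\begin{itemize}
\item[(a)] Suppose $K$ is connected, $Y_\sigma\neq\emptyset$ for bad vertices and edges, and $Y_\alpha$ lies in one component of $Y$ for each bad vertex $\alpha$. Then $Y$ is connected.
\item[(b)] If $Y_\sigma$ is connected for bad vertices and nonempty for bad edges, then $\pi_1(Y)\to\pi_1(K)$ is onto.
\item[(c)] Suppose $K$ is simply connected, $Y_\sigma$ is connected for bad vertices and edges and nonempty for bad triangles, and loops in each $Y_\alpha$ contract in $Y$. Then $Y$ is simply connected.
\end{itemize}

We take $Y=\cY$. The arcs of $\cY_\sigma$ starting at one given corner span the complex $\cY$ of the cut disc; call it a \emph{corner complex}. If the cut disc has at least five branch points, every vertex of $\cY_\sigma$ lies in or is adjacent to any given corner complex. This is the nonemptiness statement, applied after one further cut.

Suppose first that $\partial\notin\{1,\B\}$. If $\partial$ is a $3$-cycle, take $K=\cA^\circ$. Otherwise we may assume $\partial=\R$, and take $K=\cA_\R^\circ$. Let $\alpha$ be a bad vertex of colour $\ca$. Winding $\alpha$ once around the boundary, in either direction, gives arcs of colours $\partial^{\pm1}\ca\,\partial^{\mp1}$. By the choice of $K$, one of these is blue, and its link contains one of the two corner complexes of $\alpha$. So:
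\begin{equation}\label{star}
\text{one corner complex of $\alpha$ lies in the star of a vertex of $\cY$.}
\end{equation}
By Lemma \ref{retract} and (a), $\cY$ is connected for $n\ge6$.

If $\partial=\B$ and $n\ge7$, take $K=\cA^\circ$. Cutting along a bad vertex leaves a $3$-cycle on the boundary, so the corner complexes are connected by the previous case, and (a) applies. If $\partial=1$ and $n\ge8$, the same argument works, using the odd cases just settled.

Finally let $n\ge9$ and $\partial\notin\{1,\B\}$, with $K$ as in the first case. By Lemmas \ref{nonred} and \ref{retract}, $K$ is simply connected. Since $n-2\ge7$, the links of bad vertices and edges are connected, and those of bad triangles are nonempty. For the same reason (b) applies to a corner complex inside $\cY_\alpha$. By (\ref{star}), all loops in $\cY_\alpha$ then contract in $\cY$. We conclude by (c).
\end{proof}

\subsection{Eight branch points}

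\begin{prop}\label{eight}
Theorem \ref{discthm} holds for $n=8$.
\end{prop}

\begin{proof}
A point of $\mathcal H$ is a smooth plane quartic with a flex $p$, a tangent vector at $p$, and a function $y$ with a triple pole at $p$. The hyperflexes form an irreducible divisor $\mathcal H_0$. Away from it, the tangent line at $p$ meets the curve in a further point $q$. Put this line at infinity. Up to a translation of $y$, the curve has a unique equation
\[
x^3y+y^3+a_1xy^2+a_3y^2+a_4xy+a_5x^2+a_6y+a_7x+a_9=0 ,
\]
with $x$ normalized by the tangent vector. This is the versal deformation of the singularity $E_7$ (cf.\ \cite{LM}).

By Brieskorn's theorems \cite{Br1,Br2}, its base is the quotient of $\CC^7$ by the Weyl group, and the singularities of a fibre are given by the diagram of the stabilizer. Moreover $\pi_1(\mathcal H\setminus\mathcal H_0)$ is the Artin group of type $E_7$. Its standard generators $s_1,\dots,s_6,s_0$ are the meridians of the walls of a real chamber; we number them like $t_1,\dots,t_6,v$. The action of $\CC^*$ with weight $i$ on $a_i$ has the loop $\Delta(E_7)$ as its orbit.

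\smallskip
\emph{The meridian of $\mathcal H_0$.} Consider the curves $\eta^3+\xi^3(\xi+\epsilon\eta)=1$ with $y=\xi+\epsilon\eta$. They form a disc transverse to $\mathcal H_0$, since $q$ approaches $p$ to first order in $\epsilon$. With $x=\epsilon\xi$ the equation becomes $(y-x/\epsilon)^3+x^3y=\epsilon^3$. Acting by $\epsilon\in\CC^*$ turns it into
\[
(y-x)^3+x^3y=\epsilon^{12}.
\]
The left side has a singularity $E_6$ at the origin. So this loop is the twelfth power of a Coxeter element of $E_6$, which is $\Delta(E_6)^2$. The meridian is therefore conjugate to $\Delta(E_6)^2\Delta(E_7)^{-1}$.

\smallskip
\emph{The generators.} It remains to match the $s_i$ with $t_i$ and $v$. Let $\Phi\subset\CC^7$ be the plane fixed by $s_1,s_2,s_3,s_5,s_6$. The quotient of $\PP(\Phi)$ by its normalizer is a projective line $\ell$, whose general point is a curve with a tacnode and a cusp. Call the remaining points of $\ell$ special. They lie on the real circle of $\ell$. The face of the chamber in $\Phi$ gives an arc $I$ of this circle, without special points in its interior. It runs from the curve of type $A_6$ to the curve of type $A_3+A_2+A_1$.

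A quartic with just a tacnode and a cusp is irreducible and rational. On its normalization we may write $y=z^3-3z$, with the cusp at $z=1$. The tacnode glues two points of a fibre of $y$; let $r$ be the third point. (The case $y=z^3$ is $r=\infty$.) The number $r$ determines the curve, so it is a coordinate on $\ell$.

The values $r=\pm2$ are special, because the two glued points would coincide. They give the curves of type $A_6$, for $r=-2$, and $A_4+A_2$, for $r=2$. The values $r=\pm1$ are special, because $y$ would be a local coordinate on only one branch of the tacnode. Hence the real circle of $\ell$ is that of $r$.

The curve of type $A_3+A_2+A_1$ is a cuspidal cubic together with a tangent line $y=\mathrm{const}$. There the simple branch point has merged with the value of $y$ at the tacnode, so $r^3-3r=2$. Since $r\ne2$, we get $r=-1$. Thus $I=[-2,-1]$.

Along $I$, the value of $y$ at the tacnode moves along the real segment from $-2$, its value at the cusp, to the simple branch point $2$. Smooth the curve slightly and read this segment from $2$ to $-2$. We find the word $\R\,\B^4\,\B^3$. Near $r=-2$ the seven blue points merge as in the versal deformation of $A_6$, so $s_i=t_i$ for $1\le i\le6$. Near $r=-1$ the first five points merge. The loop $s_0$ is supported in the disc around them, and it lifts to the twist about the vanishing cycle of the node. This cycle is parallel to the boundary component of degree one. So $s_0=v$ by Lemma \ref{small}.
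\end{proof}

\subsection{Proof of Theorem \ref{discthm}}

The group $L_n$ is transitive on the simplices of $\cY$ of each dimension. The stabilizers of the last arc and of the last two arcs are $L_{n-1}$ and $L_{n-2}$. By Proposition \ref{blue}, $L_n$ is generated by $L_{n-1}$ and $t_{n-2}$ for $n\ge6$. Hence $v,t_1,\dots,t_{n-2}$ generate $Q_n$ for $n\ge5$.

For $n\ge9$ we apply Brown's theorem \cite{Bro}. It presents a group acting on a simply connected complex by the vertex stabilizers, one generator with its conjugation relations for each orbit of edges, and one relation for each orbit of triangles. Here it gives
\[
L_n=\langle L_{n-1},\,t_{n-2}\mid [t_{n-2},L_{n-2}]=1,\ t_{n-2}t_{n-3}t_{n-2}=t_{n-3}t_{n-2}t_{n-3}\rangle .
\]
Every generating cube of $N$ fixes a vertex of $\cY$. Indeed, winding an arc around the two points involved produces all three colours. So the cube is conjugate to one in $L_{n-1}$, and the same presentation holds with $Q$ in place of $L$. The theorem follows by induction from Proposition \ref{eight}. \qed

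\section{Presentation of the fundamental groups}

Let $g\ge3$ and $n=2g+4$. Place the branch points $1,\dots,n$ in a row, in a disc in $\PP^1$, with the word
\[
\R\ \G\G\ \B^{2g}\ \R .
\]
Write $[i,j]$ for the round disc containing the points $i,\dots,j$, and put
\[
T=[1,n-2],\qquad U=[2,n-3],\qquad V=[2,n-2],\qquad W=[2,n-1].
\]

The braid $z_{[1,3]}$ carries $\R\B^{n-2}$ to the first $n-1$ letters. We use it to transport $L_{n-1}$, $Q_{n-1}$ and their generators. Then $t_i=\sigma_{i+1}$ for $i\ne2$, and $v$ is the third boundary twist of $[2,5]$. The curve of $t_2$ meets that of $t_1$ once, in the one-holed torus over $[1,4]$. After conjugating by a power of $t_1$, we may therefore take $t_2$ to be the half twist along an arc from $1$ to $4$ passing between $2$ and $3$. Let $u$ be the half twist along the arc from $1$ to $n$ passing in front of $W$. These elements satisfy the relations of $\mathrm{Art}_g$.

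\subsection{The relations of type $D$}

\begin{lemma}\label{typeD}
In the groups $Q$ of the discs $W$ and $V$ we have
\[
z_W=\Delta(D_{2g})\,t_1^{2-g},\qquad z_V^2=\Delta(D_{2g-1})^2\,t_1^{5-2g}.
\]
\end{lemma}

\begin{proof}
We adapt Allcock's description of type $D$ by orbifold braids \cite{Al}. The braid $J=z_{[2,4]}t_1^{-2}$ preserves the word of $W$ up to exchanging $\G$ and $\R$. We compute in the corresponding extension of $Q$.

By Lemma \ref{small}, $J^2=t_1^{-1}$. Also $z_{[2,5]}=t_1^2Jt_3Jt_3=t_1(Jt_3J^{-1})t_3$, so $Jt_3J^{-1}=v$. In particular $v$ is a half twist. Moreover $J$ commutes with $t_1$ and with $t_i$ for $i\ge4$. The loop of the $i$-th blue point around all earlier points of $W$ is thus $K_iJ$, where
\[
K_1=1,\qquad K_i=t_{i+1}\cdots t_4\,t_3v\,t_4\cdots t_{i+1}.
\]
Each $K_i$ commutes with $J$, and $K_2\cdots K_j=\Delta(D_j)$. Therefore $z_{[2,j+3]}=t_1^2J^j\Delta(D_j)$. Now take $j=2g$ and $j=2g-1$.
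\end{proof}

\subsection{Proof of Theorem \ref{B}}

Let $H\subset\Br_n$ be the group of braids that preserve the word up to renumbering the sheets. Simple covers form a covering space of the moduli stack of $n$ unordered points on $\PP^1$. Filling in the divisor of total ramification gives
\[
\po(\Tg)=H/\langle\!\langle N,\ z_{[1,n]},\ z_{[1,n-1]}\rangle\!\rangle .
\]
In this group $z_W=u^2$ and $z_V^2=u^3$, as one sees in the complementary discs, using Lemma \ref{small} for the second identity.

Let $\Pi$ be the group presented in the theorem. Theorem \ref{discthm} and Lemma \ref{typeD} give homomorphisms
\[
Q_{n-1}\to\Pi\to\po(\Tg),
\]
and $z_W=u^2$, $z_V^2=u^3$ hold in $\Pi$. The first map is onto, so the image $Z$ of $z_{[1,n-1]}^2$ is central in $\Pi$. We shall repeatedly use the following identity of braids. Suppose $D'$ is obtained from a disc $D$ by adding one point, $D''$ by adding a second, and $\sigma$ is the standard half twist of these two points. Then
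\begin{equation}\label{lantern}
z_{D''}z_D=(z_{D'}\sigma)^2 .
\end{equation}

\emph{Step 1: two identities in $\Pi$.} Let $\sigma'$ be the half twist of the points $1$ and $n-1$ along the side of $V$ for which $z_W=\sigma'z_T\sigma'^{-1}$. Its ends have different colours. Put $\sigma=z_T\sigma'z_T^{-1}$. From (\ref{lantern}) we get
\[
z_W\,\sigma'^3\,\sigma\,z_T^3=z_{[1,n-1]}^2\,z_V^2 .
\]
So $\sigma$ is liftable, and in $\Pi$ we have $\sigma=uy$ with $y=Zz_T^{-3}$. The element $y$ commutes with $t_2$. The arcs of $\sigma$ and $t_2$ share only the point $1$. Hence both $u$ and $uy$ satisfy the braid relation with $t_2$, which forces $y=1$. Thus
\begin{equation}\label{step1}
\sigma=u,\qquad z_T^3=Z\qquad\text{in }\Pi .
\end{equation}

\emph{Step 2: $\Pi/\langle Z\rangle\cong\po(\Tg)$.} The group $H$ acts on $\cA^\circ$, which is simply connected by Lemma \ref{retract}. It is transitive on vertices, and the last arc has stabilizer $H_0=L_{n-1}\langle z_{[1,n-1]}\rangle$. There are two orbits of edges and five orbits of triangles, classified by the pattern of colours. Define $\varphi:H_0\to\Pi/\langle Z\rangle$ by the given map on $L_{n-1}$ and by $\varphi(z_{[1,n-1]})=1$.

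We extend $\varphi$ to $H$ using Brown's theorem. As edge generators we take $h_1=\sigma_{n-1}z_T$, for distinct colours, and $h_2=u$, for equal colours. Each centralizes the stabilizer of its edge. We set $\varphi(h_1)=1$ and $\varphi(h_2)=u$. The edge relations for $h_1$ then hold trivially.

The stabilizer of the second edge is generated by the group $L$ of the disc $W$ and by $z_{W'}$, where $W'$ is $W$ cut along the arc of $t_2$. By Proposition \ref{blue}, the group $L$ of $W$ is generated by that of $V$ and by $t_{2g+1}$. In $\Pi$ both commute with $u=z_V^2z_W^{-1}$. By (\ref{lantern}), $\varphi(z_{W'})=(u^2t_2)^2$ is central in $\langle u,t_2\rangle$. So the edge relations hold. The triangle with pattern $\ca\ca\ca$ gives the braid relation between $u$ and $t_2$, which holds as well.

For the other four triangles, let $\Lambda\subset H$ consist of the braids supported outside $V$. The three points outside $V$ can show any of the four non-constant patterns. The twist $z_T$ permutes cyclically the three patterns whose last two colours differ, and $\sigma$ connects these with the fourth. Hence $\Lambda$ is transitive on the arcs avoiding $V$. It has two orbits on the edges among them, and their triangles represent the four remaining orbits. So the four relations can be taken to involve only $h_1$, $h_2$ and elements of $\Lambda_0=\Lambda\cap H_0$.

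Let $\lambda:\Lambda\to\ZZ$ be the map to the group $Q$ of the disc $\PP^1\setminus V$. There $h_1$ becomes a cube, so $\lambda(h_1)=0$, while $\lambda(h_2)=1$. It thus suffices to show that $\varphi=u^\lambda$ on $\Lambda_0$.

The braids of $[1,n-1]$ supported outside $V$ form a group with centre $\langle z_V,z_{[1,n-1]}\rangle$. The quotient by the centre is $\langle z_T,\iota\mid\iota^2\rangle$, where $\iota=z_T\sigma$. The image of $\Lambda_0$ has index four, with one coset for each pattern. In this quotient
\[
\sigma=z_T^{-1}\iota,\qquad z_W=z_T^{-2}\iota z_T\iota z_T^2 ,
\]
so $\langle\sigma,z_T^3,z_W\rangle$ has at most the four cosets of $1,z_T,z_T^2,z_T\iota$. Therefore $\Lambda_0$ is generated by
\[
\sigma,\quad z_T^3,\quad z_W,\quad z_V^2,\quad z_{[1,n-1]} .
\]
On these $\lambda$ takes the values $1,0,2,3,0$. By (\ref{step1}) they agree with $\varphi$.

So $\varphi$ extends to $H$. It kills $z_{[1,n-1]}$. It kills $N$, since each generating cube fixes a vertex. It kills $z_{[1,n]}$, since $z_{[1,n]}z_W=(z_{[1,n-1]}u)^2$. As $H$ is generated by $H_0,h_1,h_2$, the induced map is inverse to $\Pi/\langle Z\rangle\to\po(\Tg)$.

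\medskip

\emph{Step 3: $Z=1$.} Let $\Lambda'\subset L_{n-1}$ consist of the braids supported outside $U$. Its image in $\po(\Tg)$ factors through the group $Q\cong\ZZ^3$ of $\PP^1\setminus U$, which is generated by $u$, $t_{2g+1}$ and $z_U$. By Step 2, its image in $\Pi$ is generated by these and $Z$. So that image is abelian.

The boundary monodromy of $U$ is trivial. Consider a liftable half twist of two of the three points of $[1,n-1]\setminus U$. Seen from $U$, these points have colours $(\ca,\cb,\cb)$, where $\ca$ is the colour of the point not involved and $\cb\ne\ca$. Let $\cc$ be the third colour. Moving the $\ca$-point around $U$ exchanges $\cb$ and $\cc$. So the conjugacy class of the half twist in $\Lambda'$ depends only on $\ca$. Call its image in $\Pi$ $\tau_\ca$.

Denote by $U\ca$, $U\cb$, $U\cb\cb$ and $\ca\cb\cb$ the discs containing the indicated points. By transitivity on words, the relations $z_V^2=\sigma^3$ and $z_W=\sigma^2$ have the conjugates
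\[
z_{U\ca}^2=\tau_\ca^3,\qquad z_{U\cb}^2=\tau_\cb^3,\qquad z_{U\cb\cb}=\tau_\cb^2 .
\]
Conjugation by $z_{U\cb}$ turns our half twist into one of class $\cc$. Hence (\ref{lantern}) gives $z_U\tau_\cb^2=\tau_\cc\tau_\cb^3\tau_\ca$, that is,
\[
z_U=\tau_\ca\tau_\cb\tau_\cc .
\]
Next, the lantern relation reads $z_{[1,n-1]}z_U\tau_\ca^2=z_{U\ca}\,z_{U\cb\cb}\,z_{\ca\cb\cb}$, and its left side commutes with each factor on the right. Squaring gives
\[
Z\,z_U^2\,\tau_\ca^4=(z_{U\ca}z_{U\cb\cb}z_{U\ca}^{-1})\;z_{U\ca}^2\;z_{U\cb\cb}\;z_{\ca\cb\cb}^2
=\tau_\cc^2\,\tau_\ca^3\,\tau_\cb^2\,\tau_\ca^3 ,
\]
where the last factor is given by Lemma \ref{small}. Comparing the two formulas, we find $Z=1$. \qed

\subsection{Proof of Theorem \ref{C}}

Each generator is a half twist whose contraction gives an irreducible nodal curve. So it lifts to a meridian of $\cD$ in $\pi_1(X')$. Every relator of Theorem \ref{B} then becomes an element of $A$, with $\delta$ equal to its exponent sum.

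\begin{lemma}\label{rot}
Divide $\PP^1$ into discs $D,D'$ containing $n_1,n_2$ branch points. Let $\gamma,\gamma'$ be words in generators supported in $D$ and $D'$, which represent $z_D^j$ and $z_{D'}^{-j}$ in the groups $Q$ of these discs. Then $\gamma\gamma'\in A$ has $w\equiv j$ and $\nu=j(n_1-n_2)/2$.
\end{lemma}

\begin{proof}
The class in $A=\pi_2([X/\Gamma])$ is represented by a sphere made of the meridian discs and a null-homotopy in $\Tg$. We choose the latter by first deforming $\gamma\gamma'$ into the $j$-fold rotation of $\PP^1$, with all branch points staying in their own discs, and then undoing the rotation by a change of coordinate. Thus $P$ is glued by the $j$-fold rotation. The centres of $D,D'$ give disjoint sections $s,s'$ with $s^2=j=-s'^2$ and $\kappa=-s-s'$. The branch class $2c_1$ is $n_1s+n_2s'$, and the formula follows.
\end{proof}

With $j=0$ and $n_2=0$, the lemma applies to the Artin relators and to $\zeta$. By Lemma \ref{coord}, the Artin relators are trivial in $\pi_1(X')$. The word $\zeta$ has exponent sum $72-63=9$, so $\zeta=(0,0,-1)$.

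For $\rho_1$ we take $D=W$ and $j=1$, and for $\rho_2$ we take $D=V$ and $j=2$. The exponent sums are $g(4g-3)$ and $(2g-2)(4g-3)$. Lemmas \ref{rot} and \ref{coord} give
\[
\rho_1=(1,g,g),\qquad \rho_2=(0,2g-2,2g-2).
\]
In Lemma \ref{AM} take $(w,\nu_1,\nu_2)=(1,m-2,m')$ and $(0,2g-2,0)$. Modulo $A_M$ this yields
\[
\rho_1=\zeta^{\,m'(m-1)-g},\qquad \rho_2=\zeta^{\,(m'-2)(g-1)} .
\]
Since $m'\equiv m$ and $g\equiv2m-2$ modulo $M$, these are the relations of the theorem.

So the group presented in Theorem \ref{C} maps to $\po(\Tg^M)=\pi_1(X')/A_M$. Its central subgroup $\langle\zeta\rangle$ is a quotient of $\ZZ/(M)$ and maps onto $A/A_M\cong\ZZ/(M)$, hence isomorphically. On the quotients by $\zeta$ the map is the isomorphism of Theorem \ref{B}. Therefore it is an isomorphism. \qed

\begin{thebibliography}{99}
\bibitem{Al} D. Allcock, \emph{Braid pictures for Artin groups}, Trans. Amer. Math. Soc. 354 (2002).
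\bibitem{BW} J. Birman, B. Wajnryb, \emph{3-fold branched coverings and the mapping class group of a surface}, Lecture Notes in Math. 1167 (1985).
\bibitem{BL} M. Bolognesi, M. L\"onne, \emph{Mapping class groups of trigonal loci}, Selecta Math. 22 (2016). We refer to the text of arXiv:1403.7399.
\bibitem{BV} M. Bolognesi, A. Vistoli, \emph{Stacks of trigonal curves}, Trans. Amer. Math. Soc. 364 (2012).
\bibitem{Br1} E. Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens, Nice 1970.
\bibitem{Br2} E. Brieskorn, \emph{Die Fundamentalgruppe des Raumes der regul\"aren Orbits einer endlichen komplexen Spiegelungsgruppe}, Invent. Math. 12 (1971).
\bibitem{Bro} K. S. Brown, \emph{Presentations for groups acting on simply-connected complexes}, J. Pure Appl. Algebra 32 (1984).
\bibitem{EE} C. Earle, J. Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. 3 (1969).
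\bibitem{GLS} G.-M. Greuel, C. Lossen, E. Shustin, \emph{Introduction to Singularities and Deformations}, Springer, 2007.
\bibitem{HVW} O. Harr, M. Vistrup, N. Wahl, \emph{Disordered arcs and Harer stability}, Higher Structures 8 (2024).
\bibitem{HV} A. Hatcher, K. Vogtmann, \emph{Tethers and homology stability for surfaces}, Algebr. Geom. Topol. 17 (2017).
\bibitem{HW} A. Hatcher, N. Wahl, \emph{Stabilization for mapping class groups of 3-manifolds}, Duke Math. J. 155 (2010).
\bibitem{LP} C. Labru\`ere, L. Paris, \emph{Presentations for the punctured mapping class groups in terms of Artin groups}, Algebr. Geom. Topol. 1 (2001).
\bibitem{L} M. L\"onne, \emph{$\pi_1$ of trigonal loci of strata of abelian differentials}, arXiv:2510.06364.
\bibitem{Lo} E. Looijenga, \emph{Artin groups and the fundamental groups of some moduli spaces}, J. Topol. 1 (2008).
\bibitem{LM} E. Looijenga, G. Mondello, \emph{The fine structure of the moduli space of abelian differentials in genus 3}, Geom. Dedicata 169 (2014).
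\bibitem{Ma} M. Matsumoto, \emph{A presentation of mapping class groups in terms of Artin groups and geometric monodromy of singularities}, Math. Ann. 316 (2000).
\bibitem{MP} M. Mulazzani, R. Piergallini, \emph{Lifting braids}, Rend. Istit. Mat. Univ. Trieste 32, Suppl. 1 (2001).
\bibitem{S} N. Salter, \emph{On the topology of some linear systems of hyperelliptic curves in Hirzebruch surfaces}, arXiv:2611.14386.
\end{thebibliography}

\end{document}
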